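\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}

\title[Nonrationality by reflections]{Nonrationality of del Pezzo fibrations with Klein symmetry by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the degree $2$ del Pezzo fibrations $X_n$ on which the Klein simple group acts are nonrational.
It applies to every $X_n$ with $n \ge 2$, and it uses reflections of the intermediate Jacobian defined by ruled surfaces.
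\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The Klein simple group $G_K = \PSL_2(\mbF_7)$ acts on $\mbP^2$ and preserves the quartic form $f_K = x_0^3 x_1 + x_1^3 x_2 + x_2^3 x_0$.
This action gives rise to the following complex threefolds, studied by Ahmadinezhad \cite{Ahm}.
For $n \ge 0$, let $P_n$ be the $\mbP(1,1,1,2)$-bundle over $\mbP^1$ with Cox coordinates $w_0,w_1$ of degree $(1,0)$, $x_0,x_1,x_2$ of degree $(0,1)$ and $y$ of degree $(-n,2)$.
Given a form $a(w_0,w_1)$ of degree $2n$ without multiple roots and a form $f(x_0,x_1,x_2)$ defining a nonsingular quartic curve, put
\[
X_n = (a y^2 + f = 0) \subset P_n.
\]
The general fiber of $X_n \to \mbP^1$ is a del Pezzo surface of degree $2$, and $G_K$ acts on $X_n$ when $f = f_K$.
The threefolds $X_0$ and $X_1$ are rational.

\begin{Conj}[\cite{Ahm}] \label{conj:nonrat}
If $f = f_K$ and $n \ge 2$, then $X_n$ is not rational.
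\end{Conj}

Okada \cite{Oka} proved this for $n \ge 5$ and very general $a$.
We prove the following theorem, which contains Okada's theorem and the whole of Conjecture \ref{conj:nonrat}.

\begin{Thm} \label{thm:main}
For $n \ge 2$, every $X_n$ is nonrational.
\end{Thm}

Two proofs of Okada's theorem are known to us.
The original one applies Koll\'ar's method: it passes to characteristic $2$ and extends tensors of differential forms across the two kinds of singular points that occur there.
The second is due to Krylov \cite{Kry}, who showed by the Noether--Fano method that every $X_n$ with $f = f_K$ and $n \ge 3$ is birationally rigid (see \cite{AK} for general orbifold fibrations of degree $2$).
To our knowledge the case $n = 2$ was open.
Birational rigidity, which is also predicted in \cite{Ahm}, is stronger than nonrationality, and we do not address it.

Our proof needs one blowup, a few intersection numbers, and the theorems of Clemens--Griffiths and Torelli.
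A nonsingular model of $X_n$ contains $2n$ disjoint ruled surfaces over the quartic curve, and each defines a reflection of the intermediate Jacobian.
These reflections act nontrivially on one and the same indecomposable factor, which has dimension at least $6n$.
Since each of them fixes a subvariety of codimension $3$, the Riemann--Hurwitz formula prevents this factor from being a Jacobian.
We never have to compute the intermediate Jacobian, or even its dimension.

The idea of playing automorphisms of an intermediate Jacobian against the Torelli theorem is taken from Zarhin \cite{Zar} and Beauville \cite{Bea}; see also Prokhorov \cite{Pro}.
There the automorphisms come from the threefold itself.
It is also known that Dynkin configurations of ruled surfaces give Weyl group actions on cohomology; see Szendr\H{o}i \cite{Sze} and the references there.
We verify directly the little that we need of this.

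The theorem has a consequence for the Cremona group $\Cr_3(\mbC)$.
Take $f = f_K$.
By \cite[Section 3]{Kry}, every $G_K$-del Pezzo fibration over $\mbP^1$ is equivariantly birational to $\mbP^1 \times \mbP^2$ or to some $X_n$, and by \cite[Section 3]{Ahm}, $X_1$ is equivariantly birational to $\mbP^1 \times \mbP^2$.
Hence, up to conjugacy, the subgroups of $\Cr_3(\mbC)$ that come from such fibrations already come from the two products $\mbP^1 \times \mbP^2$ and $X_0$.

In Section \ref{sec:const} we construct the nonsingular model and its ruled surfaces.
In Section \ref{sec:proof} we recall the classical results (Section \ref{sec:CG}), construct the reflections (Section \ref{sec:refl}) and finish the proof (Section \ref{sec:factor}).

\section{Construction of ruled surfaces} \label{sec:const}

We assume $n \ge 2$ from now on, and write $C = (f = 0) \subset \mbP^2$, a curve of genus $3$.
After a change of coordinates, $a = \prod_{i=1}^{2n} (w_1 - \lambda_i w_0)$ with distinct $\lambda_i \in \mbC$.
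The substitution $t = \sqrt{-1}\, a y$ shows that $X_n$ is birational to the double cover $Z = (t^2 = a f)$ of $\mbP^1 \times \mbP^2$.
The singular locus of $Z$ consists of the $2n$ disjoint curves lying over $\{\lambda_i\} \times C$.
Let $Y \to Z$ be the blowup of these curves, with exceptional divisors $E_1,\dots,E_{2n}$.
Let $E_0 \subset Y$ be the strict transform of $(t = f = 0) \cong \mbP^1 \times C$, and let $p \colon Y \to \mbP^2$ be the projection.

\begin{Lem} \label{lem:model}
The projective threefold $Y$ is nonsingular, and $p$ restricts to $\mbP^1$-bundles $p_i \colon E_i \to C$ for $0 \le i \le 2n$.
The surfaces $E_1,\dots,E_{2n}$ are disjoint, and each meets $E_0$ transversally along a common section.
If $\ell_i$ is a fiber of $p_i$, then for distinct $i,j \ge 1$ we have
\[
E_i \cdot \ell_j = 0, \quad E_i \cdot \ell_0 = E_0 \cdot \ell_i = 1, \quad E_i \cdot \ell_i = -2, \quad E_0 \cdot \ell_0 = -n.
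\]
\end{Lem}

\begin{proof}
Near a point of $\{\lambda_i\} \times C$, choose analytic coordinates $u$ on $\mbP^1$ and $v,s$ on $\mbP^2$, where $u$ and $v$ are the dehomogenizations of $a$ and $f$.
Then $Z$ is given by $t^2 = uv$, and we blow up $(t = u = v = 0)$.
The blowup is covered by two nonsingular charts:
\begin{itemize}
\item one with coordinates $u,z,s$, where $t = uz$ and $v = uz^2$, in which $E_i = (u = 0)$ and $E_0 = (z = 0)$;
\item one with coordinates $v,z',s$, where $t = vz'$ and $u = vz'^2$, in which $E_i = (v = 0)$ and which does not meet $E_0$.
\end{itemize}
Since $z' = 1/z$, this proves everything except the last two equalities.
It also shows that $p^*C = 2E_0 + E_1 + \cdots + E_{2n}$.
The last two equalities now follow from $p^*C \cdot \ell_i = p^*C \cdot \ell_0 = 0$.
\end{proof}

Put $H = H^1(C,\mbZ)$ and $\Lambda = H^3(Y,\mbZ)/\text{torsion}$.
These lattices carry the unimodular alternating forms
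\[
\langle \alpha,\beta \rangle = \int_C \alpha \cup \beta, \qquad \langle \xi,\eta \rangle = -\int_Y \xi \cup \eta.
\]
For $0 \le i \le 2n$, let $\varphi_i \colon H \to \Lambda$ be the pullback $p_i^*$ followed by the Gysin map of $E_i \subset Y$.
It is a morphism of Hodge structures of type $(1,1)$.
For all $0 \le i,j \le 2n$ we have
\begin{equation} \label{eq:pairing}
\langle \varphi_i \alpha, \varphi_j \beta \rangle = -(E_i \cdot \ell_j) \langle \alpha,\beta \rangle.
\end{equation}
Indeed, $\int_Y \varphi_i \alpha \cup \varphi_j \beta = \int_{E_j} c_1(\mcO_Y(E_i)) \cup p_j^*(\alpha \cup \beta)$, by the self-intersection formula if $i = j$ and by transversality if $i \ne j$.

For $I \subset \{1,\dots,2n\}$ we write $\varphi_I = \sum_{i \in I} \varphi_i$.

\begin{Lem} \label{lem:parity}
If $0 < |I| < 2n$, then $\varphi_I$ is not divisible by $2$ in $\Hom(H,\Lambda)$.
\end{Lem}

\begin{proof}
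Let $\lambda = (\lambda_1,\dots,\lambda_{2n})$ vary over the connected space of ordered tuples of distinct complex numbers.
The charts above, with the $\lambda_i$ as extra coordinates, show that $Y$ and the $E_i$ vary in smooth proper families.
So the lattices $\Lambda$ form a local system, the classes $\varphi_i \alpha$ are flat sections, and the divisibility of $\varphi_I$ by $2$ does not depend on $\lambda$.
Permuting the $\lambda_i$ leaves $Y$ unchanged and relabels $E_1,\dots,E_{2n}$.
Therefore, if $\varphi_I$ is divisible by $2$, so is $\varphi_{I'}$ whenever $|I'| = |I|$.

In that case choose $\alpha,\beta \in H$ with $\langle \alpha,\beta \rangle = 1$.
By \eqref{eq:pairing}, the number $2\,|I \cap I'| = \langle \varphi_I \alpha, \varphi_{I'} \beta \rangle$ is divisible by $4$.
But $|I \cap I'|$ takes both of the values $|I|$ and $|I| - 1$ as $I'$ varies, a contradiction.
\end{proof}

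\section{Proof of Main Theorem} \label{sec:proof}

\subsection{The theorems of Clemens--Griffiths and Torelli} \label{sec:CG}

For a homomorphism $\varphi$ of principally polarized abelian varieties, we denote by $\varphi^\dagger$ the adjoint homomorphism with respect to the alternating forms on the lattices.
Positivity of the polarization shows that $\varphi^\dagger \varphi = 0$ only if $\varphi = 0$.
Automorphisms are understood to preserve the polarization.

A principally polarized abelian variety is an orthogonal product of indecomposable ones, which we call its \emph{factors}.
The factors are uniquely determined as subvarieties (they correspond to the irreducible components of the theta divisor), so every automorphism permutes them.
The Jacobian of a nonsingular connected projective curve of positive genus is indecomposable; equivalently, its only self-adjoint idempotent endomorphisms are $0$ and $1$.
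For these facts see \cite[Section 3]{CG}.

\begin{Thm}[{\cite[Corollary 3.26]{CG}}] \label{thm:CG}
The intermediate Jacobian of a nonsingular projective rational threefold is a principally polarized abelian variety whose factors are Jacobians of curves.
\end{Thm}

\begin{Thm}[{Torelli, \cite[Theorem 12.1]{Mil}}] \label{thm:Torelli}
Let $\Gamma$ be a nonsingular connected projective curve of genus $g \ge 2$.
Every automorphism of $J(\Gamma)$ has the form $\pm \sigma_*$ for an automorphism $\sigma$ of $\Gamma$.
\end{Thm}

\begin{Lem} \label{lem:RH}
Let $\Gamma$ be as above, and let $\sigma$ be an automorphism of $\Gamma$ of order $m \ge 2$.
If the image of $1 - \sigma_*$ on $J(\Gamma)$ has dimension at most $6$, then $g \le 7 + 6/(m-1)$.
\end{Lem}

\begin{proof}
The genus of $\Gamma/\langle \sigma \rangle$ equals $\dim \ker (1 - \sigma_*) \ge g - 6$.
The Riemann--Hurwitz formula gives $g - 1 \ge m(g - 7)$.
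\end{proof}

\subsection{Construction of reflections} \label{sec:refl}

For the rest of the paper we suppose that $Y$ is rational, and we seek a contradiction.
Let $J$ be the intermediate Jacobian of $Y$.
Its lattice is $\Lambda$, and its principal polarization is the form of Section \ref{sec:const}.
Each $\varphi_i$ defines a homomorphism $J(C) \to J$, denoted by the same letter, whose image we call $B_i$.
Put $\psi = -\varphi_0$.
By \eqref{eq:pairing} and Lemma \ref{lem:model}, for distinct $i,j \ge 1$ we have
\begin{equation} \label{eq:gram}
\varphi_i^\dagger \varphi_j = 0, \quad \varphi_i^\dagger \psi = \psi^\dagger \varphi_i = 1, \quad \varphi_i^\dagger \varphi_i = 2, \quad \psi^\dagger \psi = n.
\end{equation}
In particular $(\varphi_1,\dots,\varphi_{2n}) \colon J(C)^{2n} \to J$ has finite kernel, so
\begin{equation} \label{eq:dim}
\dim (B_1 + \cdots + B_{2n}) = 6n.
\end{equation}
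Moreover, $\chi = 2\psi - \sum_{i \ge 1} \varphi_i$ satisfies $\chi^\dagger \chi = 4n - 8n + 4n = 0$.
Hence
\begin{equation} \label{eq:sum}
\varphi_1 + \cdots + \varphi_{2n} = 2\psi.
\end{equation}

For $i \ge 1$ we define the \emph{reflection}
\[
r_i = 1 - \varphi_i \varphi_i^\dagger.
\]
It is self-adjoint, and $r_i^2 = 1$ because $\varphi_i^\dagger \varphi_i = 2$.
So $r_i$ is an automorphism of $J$.
It acts as $-1$ on $B_i$, and as the identity on $J/B_i$ and on $B_j$ for $j \ge 1$, $j \ne i$.

\subsection{A large indecomposable factor} \label{sec:factor}

By a \emph{summand} of $J$ we mean the sum $A$ of some of its factors, and we write $A^\perp$ for the sum of the others.

\begin{Lem} \label{lem:summand}
Let $A$ be a summand of $J$.
\begin{enumerate}
\item If $r_i(A) = A$ for a given $i \ge 1$, then $B_i \subset A$ or $B_i \subset A^\perp$.
\item If $r_i(A) = A$ for all $i \ge 1$ and $B_1 \subset A$, then $B_i \subset A$ for all $i \ge 1$.
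\end{enumerate}
\end{Lem}

\begin{proof}
Let $e$ be the projection of $J$ onto $A$, a self-adjoint idempotent.

(1) The reflection $r_i$ preserves $A$ and $A^\perp$, so $e$ commutes with $\varphi_i \varphi_i^\dagger$.
Put $\varepsilon = \varphi_i^\dagger e \psi$, an endomorphism of $J(C)$.
By \eqref{eq:gram},
\[
e \varphi_i = e \varphi_i \varphi_i^\dagger \psi = \varphi_i \varepsilon.
\]
Thus $2\varepsilon = \varphi_i^\dagger e \varphi_i$ is self-adjoint, and so is $\varepsilon$.
Applying $\psi^\dagger$ to $\varphi_i \varepsilon^2 = e^2 \varphi_i = \varphi_i \varepsilon$ gives $\varepsilon^2 = \varepsilon$.
As $J(C)$ is indecomposable, $\varepsilon$ is $1$ or $0$, that is, $e\varphi_i = \varphi_i$ or $e\varphi_i = 0$.

(2) Let $I = \{ i \ge 1 \mid B_i \subset A \}$, which is nonempty.
Applying $e$ to \eqref{eq:sum} and using (1), we get $\varphi_I = 2e\psi$.
Lemma \ref{lem:parity} gives $|I| = 2n$.
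\end{proof}

\begin{Lem} \label{lem:factor}
A single factor of $J$ contains all of $B_1,\dots,B_{2n}$.
\end{Lem}

\begin{proof}
Let $A$ be the smallest summand containing $B_1$, namely the sum of the factors to which $B_1$ projects nontrivially.
Every $r_i$ preserves $B_1$ and permutes the factors, so it preserves $A$.
By Lemma \ref{lem:summand}(2), $A$ contains $B_1,\dots,B_{2n}$, and $\dim A \ge 6n > 6$ by \eqref{eq:dim}.

Take a factor $A_1 \subset A$.
The summand $A_1 + r_1(A_1) \subset A$ is preserved by $r_1$, and $B_1$ projects nontrivially to it.
By Lemma \ref{lem:summand}(1) it contains $B_1$, so it equals $A$.
If $r_1(A_1) \ne A_1$, then $A_1 \cap r_1(A_1) = 0$, so $1 - r_1$ embeds $A_1$ into $B_1$.
This gives $\dim A = 2 \dim A_1 \le 6$, which is false.
Hence $A = A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the factor given by Lemma \ref{lem:factor}; it is preserved by all the $r_i$.
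By Theorem \ref{thm:CG} and \eqref{eq:dim}, $A = J(\Gamma)$ for a curve $\Gamma$ of genus $g \ge 6n$.

By Theorem \ref{thm:Torelli}, each of $r_1|_A$ and $r_2|_A$ comes from an automorphism of $\Gamma$ up to sign.
If both signs are negative, they cancel in the product.
So one of $r_1$, $r_2$, $r_1 r_2$ restricts on $A$ to $\sigma_*$ for an automorphism $\sigma$ of $\Gamma$.
We have $\sigma \ne 1$, since $\sigma_*$ acts as $-1$ on $B_1$ or on $B_2$.
The image of $1 - \sigma_*$ lies in $B_1 + B_2$, which has dimension $6$.
Lemma \ref{lem:RH} gives $6n \le g \le 13$.
This is a contradiction for $n \ge 3$.

If $n = 2$, then $\psi^\dagger \psi = 2$, so there is one more reflection $r_0 = 1 - \psi \psi^\dagger$.
It is the identity on $J/B_0$, and $B_0 \subset A$ by \eqref{eq:sum}, so it preserves $A$.
Put $\rho = r_0 r_1$.
By \eqref{eq:gram}, composition with $\rho$ acts as the cycle
\[
\varphi_1 \longmapsto \psi - \varphi_1 \longmapsto -\psi \longmapsto \varphi_1.
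\]
Hence $\rho^4 \varphi_1 = \psi - \varphi_1$, which differs from $\varphi_1$, as one sees by applying $\varphi_1^\dagger$.
So $\rho^4|_A \ne 1$.
By Theorem \ref{thm:Torelli}, the square $\rho^2|_A$ equals $\sigma_*$ for an automorphism $\sigma$ of $\Gamma$, and the order of $\sigma$ is at least $3$.
The image of $1 - \sigma_*$ lies in $B_0 + B_1$, which has dimension at most $6$.
Lemma \ref{lem:RH} gives $12 \le g \le 10$, again a contradiction.

Thus $Y$ is not rational, and neither is $X_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
H.~Abban and I.~Krylov,
\emph{Birational rigidity of orbifold degree $2$ del Pezzo fibrations},
arXiv:1710.05328.

\bibitem{Ahm}
H.~Ahmadinezhad,
\emph{On conjugacy classes of the Klein simple group in Cremona group},
Glasg. Math. J. \textbf{59} (2017); arXiv:1310.5548.

\bibitem{Bea}
A.~Beauville,
\emph{Non-rationality of the symmetric sextic Fano threefold},
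in: Geometry and Arithmetic, EMS Ser. Congr. Rep., 2012; arXiv:1102.1255.

\bibitem{CG}
C.~H.~Clemens and P.~A.~Griffiths,
\emph{The intermediate Jacobian of the cubic threefold},
Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem{Kry}
I.~Krylov,
\emph{Birational geometry of del Pezzo fibrations with terminal quotient singularities},
J. Lond. Math. Soc. (2) \textbf{97} (2018); arXiv:1606.03252.

\bibitem{Mil}
J.~S.~Milne,
\emph{Jacobian varieties},
in: Arithmetic Geometry (Storrs, 1984), Springer, 1986, 167--212.

\bibitem{Oka}
T.~Okada,
\emph{Nonrational del Pezzo fibrations admitting an action of the Klein simple group},
arXiv:1506.05564.

\bibitem{Pro}
Yu.~Prokhorov,
\emph{A simple proof of the non-rationality of a general quartic double solid},
arXiv:1605.02017.

\bibitem{Sze}
B.~Szendr\H{o}i,
\emph{Artin group actions on derived categories of threefolds},
arXiv:math/0210121.

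\bibitem{Zar}
Yu.~G.~Zarhin,
\emph{Cubic surfaces and cubic threefolds, Jacobians and intermediate Jacobians},
in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\end{thebibliography}

\end{document}
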